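\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\newcommand{\conc}{\circ}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Angular convexity of the Minkowski sum of arbitrary plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minkowski sum, angular convexity, semi-convexity, rotation number}
\subjclass[2020]{52A10, 52A30}

\begin{abstract}
The angular convexity of a simple polygon is the least rotation of an arc of its boundary. Karasev proved that the angular convexity of a Minkowski sum is at least the smaller of those of the summands, provided both exceed $-\pi$. We prove this inequality for the outer boundary of the sum with no restriction on the angular convexity, and for arbitrary plane continua. In fact, every arc of the outer boundary has exactly the same rotation as the corresponding arc of one of the summands. The criterion of Choi and Karasev for a sum to have no holes is also extended to all continua.
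\end{abstract}

\maketitle

\section{Introduction}

We start with the objects of this paper.

\begin{defn}
A \emph{continuum} is a nonempty compact connected subset of the plane. Its \emph{holes} are the bounded components of its complement. The \emph{Minkowski sum} of continua $K$ and $L$ is the continuum $K+L=\{a+b : a\in K,\ b\in L\}$.
\end{defn}

The sum of two simple polygons may have holes. They correspond to the positions in which $-L$ is trapped by $K$ and cannot be taken away by translations; see~\cite{ah2024} for the related algorithmic problems. Karasev~\cite{kar2010} defined the \emph{angular convexity} $\aco K\le 0$ of a simple polygon $K$ as the least rotation (the sum of signed turning angles) of an anticlockwise arc of $\partial K$. He proved that if $\aco K,\aco L>-\pi$, then $K+L$ is a simple polygon and $\aco(K+L)\ge\min\{\aco K,\aco L\}$.

Earlier, Choi~\cite{choi2002} had studied the condition $\aco K\ge-\pi$, under the name of \emph{semi-convexity}, for domains bounded by finitely many curves from a suitable class of regular curves. He showed that the sum of two such domains is a semi-convex topological disk, and that in a sense no weaker condition excludes holes. The same bound on the rotation appears in Kaplan's description of close-to-convex functions~\cite{kap1952}.

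These results need a regular boundary, and they stop at $-\pi$. We show that the inequality needs neither restriction. In Section~\ref{definitions} we define $\aco K\in[-\infty,0]$ for every continuum $K$. This number depends only on the outer boundary of $K$, and for simple polygons it is Karasev's. Our main result is the following.

\begin{thm}
\label{main}
Let $K$ and $L$ be arbitrary continua in the plane.

{\rm(a)} We always have
$$
\aco(K+L)\ge\min\{\aco K,\aco L\}.
$$

{\rm(b)} If $K$ and $L$ have no holes and $\aco K,\aco L\ge-\pi$, then $K+L$ has no holes.

In particular, for any simple polygons $K$ and $L$, filling the holes of $K+L$ gives a simple polygon with angular convexity at least $\min\{\aco K,\aco L\}$.
\end{thm}

Part (a) is new already for polygons, in the whole range below $-\pi$. In part (b) the threshold is Choi's, and the new point is that no regularity is assumed. Both parts are sharp, see Section~\ref{examples}.

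We deduce the inequality from an exact statement. A \emph{normal} of $K$ is a point of the outer boundary together with an outer normal direction at it, and $\rot_K(\xi,\eta)$ is the rotation of the outer boundary from the normal $\xi$ to the normal $\eta$; the precise definitions are in Section~\ref{definitions}.

\begin{thm}
\label{inherit}
Let $(p,e)$ and $(q,f)$ be distinct normals of $K+L$, and let $p=a+b$, $q=c+d$ with $a,c\in K$ and $b,d\in L$. Then $(a,e),(c,f)$ are normals of $K$, $(b,e),(d,f)$ are normals of $L$, and
$$
\rot_{K+L}\bigl((p,e),(q,f)\bigr)\in\Bigl\{\rot_K\bigl((a,e),(c,f)\bigr),\ \rot_L\bigl((b,e),(d,f)\bigr)\Bigr\}.
$$
If the two normals of a summand coincide, then its entry is omitted from the right-hand side.
\end{thm}

For several summands this gives more than repeated use of Theorem~\ref{main} does.

\begin{thm}
\label{many}
For any continua $K_1,\ldots,K_n$ with $n\ge2$,
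$$
\aco(K_1+\dots+K_n)\ge\min_{1\le j\le n}\aco\Bigl(\sum_{i\ne j}K_i\Bigr).
$$
In particular, the angular convexity of the $n$-fold sum $K+\dots+K$ is non-decreasing in $n$.
\end{thm}

Monotonicity of this kind was studied for other measures of non-convexity by Fradelizi, Madiman, Marsiglietti and Zvavitch~\cite{fmmz2018}. For Schneider's index they proved the stronger inequality $c(A+B+C)\le\max\{c(A+B),c(B+C)\}$. Its analogue for the angular convexity is false (Example~\ref{ex-three}).

From~\cite{kar2010} we take the idea of closing an outer arc by a path inside the sum and comparing their rotations. The sorted sums and the removal of loops used there depend on the bound $-\pi$, and we replace them by a different argument. We treat a path outside $K+L$ as a third summand, and show that the rotations of the three summands satisfy a Diophantine equation with very few solutions.

\section{Angular convexity of a continuum}
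\label{definitions}

We identify the plane with $\mathbb C$. Polylines are parameterized by $[0,1]$, and $X\conc Y$ denotes concatenation.

\begin{defn}
The \emph{rotation} $\rot X$ of a simple polyline $X$ is the sum of its signed turning angles, each taken in $(-\pi,\pi)$. For a polyline $X$ and a point $z$ not on it, $\omega(X,z)$ is the increment of $\arg(X(t)-z)$ along $X$. We also allow $z$ to be an end of $X$, if $X$ does not pass through $z$ at other times; the argument is then constant on the adjacent edge.
\end{defn}

Both quantities are preserved by translations and central symmetries, and change sign when $X$ is reversed. A simple closed polyline has rotation $\pm2\pi$. We need the following form of Hopf's argument with secants~\cite{hopf1935}.

\begin{lem}
\label{hopf}
If $X$ is a simple polyline from $x$ to $y\ne x$, then $\rot X=\omega(X,x)+\omega(X,y)$.
\end{lem}

\begin{proof}
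Choose a continuous argument $\sigma(s,t)$ of $X(t)-X(s)$ on the triangle $0\le s<t\le1$. It has a constant value $\sigma_j$ when both points are on the $j$-th edge. When they are on the edges $j$ and $j+1$, the vector $X(t)-X(s)$ is in the convex cone spanned by these edges, so $\sigma_{j+1}-\sigma_j$ is the turning angle. Hence $\rot X$ is the difference between the last and the first $\sigma_j$. Now compute this difference along the sides $s=0$ and $t=1$ of the triangle.
\end{proof}

We use normals in the sense of Federer~\cite{fed1959}, restricted to the outer boundary.

\begin{defn}
A \emph{normal} of a continuum $K$ is a pair $\xi=(a,e)$, with $a\in K$ and $|e|=1$, such that for some $r>0$ the open disk with center $a+re$ and radius $r$ lies in the unbounded component of $\mathbb C\setminus K$. We put $\xi_t=a+te$ and $K_\epsilon=\{z:\dist(z,K)<\epsilon\}$.
\end{defn}

For $0<t<r$ the point $a$ is the only point of $K$ nearest to $\xi_t$. So for distinct normals $\xi,\eta$ and small $\epsilon$ the half-open segments $(\xi_0,\xi_\epsilon]$ and $(\eta_0,\eta_\epsilon]$ are disjoint. Moreover, for all small $\epsilon$ the point $\xi_\epsilon$ can be joined to infinity outside $K_\epsilon$: go along the normal to $\xi_{r/2}$, and then along a fixed path to infinity that misses $K$. Therefore
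\begin{equation}
\label{branch}
\arg(z-\xi_\epsilon)\ \text{has a continuous branch on $K_\epsilon$ for all small $\epsilon$.}
\end{equation}

\begin{defn}
Let $\xi=(a,e)$ and $\eta=(c,f)$ be distinct normals of $K$. An \emph{$\epsilon$-path} of $K$ from $\xi$ to $\eta$ is a polyline $X$ from $\xi_\epsilon$ to $\eta_\epsilon$ such that its first edge has direction $-e$, its last edge has direction $f$, and $X(t)\in K_\epsilon$ for $0<t<1$.
\end{defn}

\begin{lem}
\label{well-defined}
For all small $\epsilon$ there exists a simple $\epsilon$-path from $\xi$ to $\eta$. The number $\omega(X,\xi_\epsilon)+\omega(X,\eta_\epsilon)$ is the same for all small $\epsilon$ and all $\epsilon$-paths $X$ from $\xi$ to $\eta$, simple or not. If $X$ is simple, this number is $\rot X$.
\end{lem}

\begin{proof}
Join $a$ to $c$ by a polyline in the open connected set $K_\epsilon$, add the segments $[\xi_\epsilon,a]$ and $[c,\eta_\epsilon]$, and erase the loops. This gives a simple $\epsilon$-path. The last claim is Lemma~\ref{hopf}.

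For a fixed $\epsilon$ any two $\epsilon$-paths coincide near their ends and otherwise lie in $K_\epsilon$. By \eqref{branch} they have the same $\omega(X,\xi_\epsilon)$ and the same $\omega(X,\eta_\epsilon)$. If $\epsilon'<\epsilon$, then prolonging the end edges turns a simple $\epsilon'$-path into a simple $\epsilon$-path with the same rotation.
\end{proof}

\begin{defn}
For distinct normals $\xi,\eta$ of $K$ put
$$
\rot_K(\xi,\eta)=\pi+\rot X,
$$
where $X$ is a simple $\epsilon$-path from $\xi$ to $\eta$ and $\epsilon$ is small. The \emph{angular convexity} $\aco K$ is the infimum of the set consisting of $0$ and all the numbers $\rot_K(\xi,\eta)$.
\end{defn}

The reverse of $X$ is an $\epsilon$-path from $\eta$ to $\xi$, so
\begin{equation}
\label{two-sided}
|\rot X|\le\pi-\aco K .
\end{equation}
Let $\widehat K$ be the union of $K$ and its holes. It has the same normals as $K$, and an $\epsilon$-path of $K$ is an $\epsilon$-path of $\widehat K$. Hence $\aco\widehat K=\aco K$.

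\begin{lem}
\label{polygon}
Let $K$ be a simple polygon. If $\xi=(a,e)$ and $\eta=(c,f)$ are distinct normals at inner points of edges, then $\rot_K(\xi,\eta)$ is the rotation of the anticlockwise arc of $\partial K$ from $a$ to $c$. The number $\aco K$ is the least rotation of a simple anticlockwise arc of $\partial K$, as in~\cite{kar2010}.
\end{lem}

\begin{proof}
Take any two normals with $a\ne c$, and let $B$ be the anticlockwise arc from $a$ to $c$. Then $[\xi_\epsilon,a]\conc B\conc[c,\eta_\epsilon]$ is a simple $\epsilon$-path. Its turning angle at $a$ is $-\pi/2$ if $a$ is inside an edge, and at least $-\pi/2$ if $a$ is a convex vertex; reflex vertices have no normals. The same holds at $c$. So $\rot_K(\xi,\eta)\ge\rot B$, with equality for inner points of edges. If $a=c$, there is a simple $\epsilon$-path with two edges, and $\rot_K(\xi,\eta)>0$. Finally, the ends of any arc can be moved into the interiors of edges without changing its rotation.
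\end{proof}

\begin{rem}
For any continuum, $\aco K=0$ if and only if $\widehat K$ is convex. Indeed, if $\widehat K$ is convex, the $\epsilon$-path with vertices $\xi_\epsilon,a,c,\eta_\epsilon$ has rotation at least $-\pi$. If not, then by Motzkin's theorem some point $x\notin\widehat K$ has two nearest points in $\widehat K$. They give two normals $\xi,\eta$. A simple $\epsilon$-path $X$ from $\xi$ to $\eta$ and the polyline $\eta_\epsilon\,x\,\xi_\epsilon$ form a simple closed polyline, so $|\rot X|>\pi$, and $\aco K<0$ by \eqref{two-sided}.
\end{rem}

\section{Closed chains of polylines}

Here we consider six polylines that go twice around three points.

\begin{defn}
A \emph{closed chain} consists of three distinct points $P_n$, indexed modulo $3$, and six simple polylines $Y_n$, indexed modulo $6$, such that $Y_n$ goes from $P_n$ to $P_{n+1}$ and $Y_{n-1}\cap Y_n=\{P_n\}$ for all $n$.

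Fix a point $m_n$ inside an edge of each $Y_n$. The closed polyline $C_n=Y_n\conc Y_{n+1}\conc Y_{n-1}$ passes through $m_n$ exactly once. Regarding it as a path from $m_n$ to $m_n$, we define the odd integer $k_n$ by
$$
\omega(C_n,m_n)=\pi k_n .
$$
\end{defn}

For example, an anticlockwise triangle traversed twice has all $k_n=1$. Put
$$
T(k)=\begin{pmatrix}k&-1\\1&0\end{pmatrix}.
$$

\begin{lem}
\label{chain}
For every closed chain, $T(k_1)T(k_2)\cdots T(k_6)=\pm I$.
\end{lem}

This lemma is a form of the classical correspondence between arcs on a sphere with four punctures and the modular group (see~\cite{fm2012}). The same matrix equation describes closed walks in the Farey graph and Conway--Coxeter friezes~\cite{mgo2019}. We give a direct proof.

\begin{proof}
Let $S$ be the space of triples $(z_1,z_2,z_3)$ of distinct points, indexed modulo $3$, up to the maps $z\mapsto\lambda z+\mu$. It is the disjoint union of the set $S_+$ of anticlockwise triangles, the set $S_-$ of clockwise triangles, and three \emph{walls} $W_n$. Here $W_n$ consists of the collinear triples with $z_n$ in the middle. For each $n$ the coordinate
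$$
w_n=\frac{2z_{n+2}-z_n-z_{n+1}}{z_{n+1}-z_n}
$$
identifies $S$ with $\mathbb C\setminus\{\pm1\}$. In this coordinate $S_+$ and $S_-$ are the upper and lower half-planes, $W_n=(-\infty,-1)$, and $W_{n+1}=(1,\infty)$.

\emph{Step 1: matrices of paths.} Consider paths in $S$ with ends on the walls, up to homotopies that keep the ends on the walls. Let $\alpha_n$ and $\beta_n$ be the classes of paths from $W_n$ to $W_{n+1}$ through $S_+$ and through $S_-$ respectively. The space $S$ consists of two disks glued along three intervals. So the groupoid of path classes is generated by the $\alpha_n$ and $\beta_n$, with defining relations $\alpha_1\alpha_2\alpha_3=1$ and $\beta_1\beta_2\beta_3=1$. Since $T(1)^3=-I$ and $T(-1)^3=I$, the rule $\alpha_n\mapsto T(1)$, $\beta_n\mapsto T(-1)$ assigns to each class a matrix, defined up to sign, and concatenation of paths corresponds to multiplication.

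Suppose a path goes from $W_n$ to $W_{n+1}$ in the region $|w_n|>1$, and $\arg w_n$ changes along it by $-\pi k$, where $k=2j+1$. Then its class is $(\alpha_n\beta_n^{-1})^j\alpha_n$, and its matrix is
\begin{equation}
\label{twist}
\bigl(T(1)T(-1)^{-1}\bigr)^jT(1)=\begin{pmatrix}1&2j\\0&1\end{pmatrix}T(1)=T(k).
\end{equation}

\emph{Step 2: a loop with the required matrix.} Let $Q_n$ be the set of triples such that $z_{n-1},z_n,z_{n+1}$ lie in this order on the simple polyline $Y_{n-1}\conc Y_n$. It is homeomorphic to the convex set $\{0\le r<s<t\le1\}$, and it contains the triple $P=(P_1,P_2,P_3)$.

On the edge of $Y_n$ containing $m_n$ choose points $a_n',a_n,m_n,b_n,b_n'$ in this order. We take $a_n$ and $b_n$ symmetric about $m_n$, and so close to it that the part of $C_n$ from $b_n'$ to $a_n'$ misses the closed disk with diameter $a_nb_n$. Define a path $\gamma_n$ of triples as follows: $z_n=a_n$ and $z_{n+1}=b_n$ stay fixed, while $z_{n+2}$ runs backwards along this part of $C_n$, from $a_n'$ to $b_n'$. By \eqref{twist} the matrix of $\gamma_n$ is $T(k_n)$.

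The end of $\gamma_{n-1}$ is a triple of $Q_n$ on one edge of $Y_{n-1}$, and the start of $\gamma_n$ is a triple of $Q_n$ on one edge of $Y_n$. Join them by a path $\delta_n$ in $Q_n$, keeping the three points so close that they always lie in the union of two consecutive edges. Such a triple either is not collinear or belongs to $W_n$. So $\delta_n$ stays in the simply connected set $S_+\cup W_n\cup S_-$, and its class is trivial. Hence the loop
$$
\Gamma=\delta_1\conc\gamma_1\conc\delta_2\conc\gamma_2\conc\cdots\conc\delta_6\conc\gamma_6
$$
has the matrix $T(k_1)\cdots T(k_6)$.

\emph{Step 3: this loop is contractible.} Split $\gamma_n=\gamma_n'\conc\gamma_n''$ at the moment when $z_{n+2}$ passes from $Y_{n-1}$ to $Y_{n+1}$ at the point $P_{n+2}$. Then $\gamma_n'\subset Q_n$ and $\gamma_n''\subset Q_{n+1}$. Sliding $z_n$ and $z_{n+1}$ to the ends of $Y_n$ gives a path $\ell_n$ in $Q_n\cap Q_{n+1}$ from the splitting point to $P$. So $\Gamma$ is freely homotopic to the product of the six loops
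$$
\ell_{n-1}^{-1}\conc\gamma_{n-1}''\conc\delta_n\conc\gamma_n'\conc\ell_n .
$$
The $n$-th of them lies in $Q_n$ and is therefore contractible. Hence the matrix of $\Gamma$ is $\pm I$.
\end{proof}

\section{The sum of three polylines}

The next lemma is the main step in all our proofs.

\begin{defn}
Three simple non-closed polylines $X_1,X_2,X_3$ form a \emph{tight triple} if their first edges have a common direction, their last edges have a common direction, and the function
$$
F(t_1,t_2,t_3)=X_1(t_1)+X_2(t_2)+X_3(t_3)
$$
on $[0,1]^3$ vanishes exactly at $(0,0,0)$ and $(1,1,1)$.

The cube without these two vertices is simply connected, so $F$ has a continuous argument $\theta$ on it. This argument has a constant value $\theta_0$ near $(0,0,0)$ and a constant value $\theta_1$ near $(1,1,1)$. We call $\Delta=\theta_1-\theta_0$ the \emph{twist} of the triple.
\end{defn}

\begin{lem}
\label{triple}
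For a tight triple with twist $\Delta$, both $\Delta-\pi$ and $\Delta+\pi$ occur among the numbers $\rot X_1$, $\rot X_2$, $\rot X_3$.
\end{lem}

\begin{proof}
Translate the polylines so that $X_i(0)=0$; this does not change $F$. Put $u_i=X_i(1)$, so that $u_i\ne0$ and $u_1+u_2+u_3=0$. Index $X_n$, $u_n$ and the coordinates of the cube modulo $3$. Choose points $P_n$ with $P_{n+1}-P_n=u_n$, and put
$$
Y_n(t)=P_n+X_n(t)\quad\text{for even } n,\qquad Y_n(t)=P_{n+1}-X_n(1-t)\quad\text{for odd } n.
$$
For even $n$, a common point of $Y_{n-1}$ and $Y_n$ gives a zero of $F$ on the face $t_{n+1}=0$. For odd $n$ it gives a zero of $F$ on the face $t_{n+1}=1$, because $P_{n-1}-P_{n+1}=u_{n+1}$. In both cases the common point must be $P_n$. So we have a closed chain. We claim that
\begin{equation}
\label{k-and-d}
k_n=(-1)^nd_n,\qquad\text{where}\quad \pi d_n=\rot X_n-\Delta .
\end{equation}

For even $n$ consider $C_n-P_n$, and for odd $n$ consider the reverse of $P_{n+1}-C_n$. In both cases this closed polyline consists of $X_n$ followed by the path
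$$
G=-X_{n+1}(t_{n+1})-X_{n+2}(t_{n+2}),
$$
where $(t_{n+1},t_{n+2})$ goes from $(1,1)$ to $(0,0)$ along two sides of the square. Let $m=X_n(\tau)$ be the point corresponding to $m_n$, and let $X'$ and $X''$ be the parts of $X_n$ before and after $m$. Then
$$
(-1)^n\pi k_n=\omega(X'',m)+\omega(G,m)+\omega(X',m).
$$
Write the coordinate $t_n$ first. We have $m-G=F(\tau,t_{n+1},t_{n+2})$, and so $\omega(G,m)=\theta(\tau,0,0)-\theta(\tau,1,1)$. Since $F(t,0,0)=X_n(t)$ and $F(t,1,1)=X_n(t)-u_n$, we also have
$$
\theta(\tau,0,0)=\theta_0+\omega(X',0),\qquad \theta(\tau,1,1)=\theta_1-\omega(X'',u_n).
$$
Lemma~\ref{hopf} now gives $(-1)^n\pi k_n=\rot X'+\rot X''-\Delta=\rot X_n-\Delta$, which is \eqref{k-and-d}. In particular, the $d_n$ are odd integers and $k_{n+3}=-k_n$.

Put $A=T(k_1)T(k_2)T(k_3)$ and $J=\operatorname{diag}(1,-1)$. Since $T(-k)=-JT(k)J$, Lemma~\ref{chain} says that $(AJ)^2=\pm I$. The real matrix $AJ$ has determinant $-1$, so it is not scalar, and the Cayley--Hamilton theorem gives $\tr AJ=0$. Multiplying out, we find $\tr AJ=k_1k_2k_3-k_1+k_2-k_3$. Thus
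\begin{equation}
\label{diophantine}
d_1d_2d_3+d_1+d_2+d_3=0 .
\end{equation}
If all $|d_i|\ge3$, then $|d_1d_2d_3|\ge9\max|d_i|>|d_1+d_2+d_3|$, which is impossible. So we may assume that $d_1=s\in\{1,-1\}$. Then \eqref{diophantine} reads $s(d_2+s)(d_3+s)=0$, and one of $d_2,d_3$ equals $-s$.
\end{proof}

Tight triples arise from Minkowski sums as follows.

\begin{lem}
\label{make-triple}
Let $X_1$ be a simple $\epsilon$-path of $K$ from $(a,e)$ to $(c,f)$, and let $X_2$ be a simple $\epsilon$-path of $L$ from $(b,e)$ to $(d,f)$. Let $N$ be a simple polyline from $a+b+2\epsilon e$ to $c+d+2\epsilon f$, whose first edge has direction $e$ and whose last edge has direction $-f$. If $\dist(N(t),K+L)>2\epsilon$ for $0<t<1$, then $X_1,X_2,-N$ is a tight triple.
\end{lem}

\begin{proof}
The conditions on the edges are clear. The distance from $X_1(t_1)+X_2(t_2)$ to $K+L$ is at most $2\epsilon$, and it is smaller unless $t_1,t_2\in\{0,1\}$. The distance from $N(t_3)$ to $K+L$ is at least $2\epsilon$, and it is greater unless $t_3\in\{0,1\}$. So $F$ can vanish only at vertices of the cube. It does vanish at $(0,0,0)$ and $(1,1,1)$. Every other vertex is adjacent to one of these two, so $F$ is nonzero there, because each polyline has distinct ends.
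\end{proof}

\section{Proof of Theorem~\ref{inherit}}

Put $M=K+L$, and let $E$ be the unbounded component of $\mathbb C\setminus M$. The set $E-b$ is connected, unbounded, and disjoint from $K$. Hence $(a,e)$ is a normal of $K$. The other three normals are checked in the same way.

If $(b,e)=(d,f)$, then $(a,e)\ne(c,f)$. In this case a simple $\epsilon$-path of $K$ between these normals, translated by $b$, is an $\epsilon$-path of $M$ from $(p,e)$ to $(q,f)$, and we are done. The case $(a,e)=(c,f)$ is symmetric.

In the remaining case take a small $\epsilon$ and simple $\epsilon$-paths $X_1,X_2$ as in Lemma~\ref{make-triple}. Put $p'=p+2\epsilon e$ and $q'=q+2\epsilon f$. A polyline $N$ as in that lemma exists. Indeed, fix a small $r>0$ and a polyline in $E$ from $p+re$ to $q+rf$. When $2\epsilon$ is less than the distance from this polyline to $M$, add the segments $[p',p+re]$ and $[q+rf,q']$ and erase the loops.

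Let $\Delta$ be the twist of the tight triple $X_1,X_2,-N$. The polyline $G(t)=X_1(t)+X_2(t)$ is a $2\epsilon$-path of $M$ from $(p,e)$ to $(q,f)$, possibly not simple. Compute $\Delta$ along the two routes
$$
(0,0,0)\to(1,1,0)\to(1,1,1)\quad\text{and}\quad(0,0,0)\to(0,0,1)\to(1,1,1),
$$
each made of two segments. We obtain
$$
\Delta=\omega(G,p')+\omega(N,q')\quad\text{and}\quad\Delta=\omega(N,p')+\omega(G,q').
$$
Let $Z$ be a simple $2\epsilon$-path of $M$ between the same normals. Adding the two equalities and applying Lemmas~\ref{hopf} and~\ref{well-defined}, we get
$$
2\Delta=\rot Z+\rot N .
$$
The polyline $Z$ followed by the reverse of $N$ is simple and closed, and it does not turn at $p'$ or $q'$. So $\rot Z-\rot N=\pm2\pi$.

It follows that $\rot Z$ is one of the numbers $\Delta\pm\pi$, and $\rot(-N)=\rot N$ is the other one. By Lemma~\ref{triple}, $\rot Z$ must be equal to $\rot X_1$ or to $\rot X_2$. Adding $\pi$ gives the theorem.\qed

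\section{Proof of Theorem~\ref{main}}

Part (a) follows at once from Theorem~\ref{inherit}. For part (b) we use the ellipse of largest area, following John~\cite{john1948}.

\begin{lem}
\label{ellipse}
Let $H$ be a nonempty bounded open set. Then there are an open ellipse $D\subseteq H$ and a finite set $\Sigma\subset\partial D\setminus H$ such that the inner unit normals $e_p$ of $D$ at the points $p\in\Sigma$ do not lie in a closed half-circle.
\end{lem}

\begin{proof}
By compactness there is an open ellipse $D\subseteq H$ of largest area. Suppose that the normals at all the points of $\partial D\setminus H$ lie in a closed half-circle. After an affine map, $D$ is the unit disk and $\partial D\setminus H\subset\{y\le0\}$.

Put $V(x,y)=(-x,2y+3)$. For $0<t<1/2$ the affine map $w\mapsto w+tV(w)$ multiplies areas by $(1-t)(1+2t)>1$. So there are points $w_t\in D$ with $w_t+tV(w_t)\notin H$. Along some sequence $t\to0$ they converge to a point $w=(x,y)\in\partial D\setminus H$, and at this point
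$$
\langle w,V(w)\rangle=3y(y+1)-1<0 .
$$
Hence $|w_t+tV(w_t)|<1$ for small $t$ in this sequence, which contradicts $D\subseteq H$.

Thus the open half-circles centered at the normals cover the unit circle. Finitely many of them cover it, and this gives $\Sigma$.
\end{proof}

Let $K$ and $L$ be as in part (b), and suppose that $M=K+L$ has a hole $H$. Take $D$ and $\Sigma$ from Lemma~\ref{ellipse}. Then $\Sigma\subset\partial H\subset M$, and for each $p\in\Sigma$ we fix a decomposition $p=a_p+b_p$ with $a_p\in K$, $b_p\in L$. The ellipse $D-b_p$ misses $K$, and $K$ has no holes, so $(a_p,e_p)$ is a normal of $K$. Likewise $(b_p,e_p)$ is a normal of $L$.

Take a small $\epsilon$. In particular, for $p\in\Sigma$ and $0<t\le3\epsilon$, let $p$ be the only point of $\partial D$ nearest to $p+te_p$. Consider the convex set
$$
D'=\{z\in D:\dist(z,\partial D)\ge2\epsilon\}.
$$
The function $x+y-z$ does not vanish on $K_\epsilon\times L_\epsilon\times D'$, and we claim that it has a continuous argument $\Theta$ there. It is enough to check that its winding number is zero along the loops in each factor. The factor $D'$ is convex. For $K_\epsilon$ take $y=b_p$ and $z=p+2\epsilon e_p$. The function becomes $x-(a_p+2\epsilon e_p)$, which has a continuous argument on $K_{2\epsilon}$ by \eqref{branch}. The factor $L_\epsilon$ is treated in the same way.

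For $p\in\Sigma$ the function $\Theta$ has a constant value $\nu_p$ on the set
$$
\{(a_p+se_p,\ b_p+s'e_p,\ p+te_p)\ :\ 0\le s,s'<\epsilon,\ 2\epsilon\le t\le3\epsilon\},
$$
and $\nu_p$ is an argument of $-e_p$. The vectors $e_p$ do not lie in a closed half-circle, so there are $p,q\in\Sigma$ with
$$
\nu_q-\nu_p>\pi .
$$
Since $p\ne q$ and $D$ is an ellipse, $e_p\ne e_q$. So we can take a simple $\epsilon$-path $X_1$ of $K$ from $(a_p,e_p)$ to $(a_q,e_q)$, and a simple $\epsilon$-path $X_2$ of $L$ from $(b_p,e_p)$ to $(b_q,e_q)$. Let $N$ be the polyline with vertices
$$
p+2\epsilon e_p,\quad p+3\epsilon e_p,\quad q+3\epsilon e_q,\quad q+2\epsilon e_q .
$$
By convexity its middle edge is at distance at least $3\epsilon$ from $\partial D$. Hence $N$ is simple, lies in $D'$, and satisfies the assumptions of Lemma~\ref{make-triple}.

On the open cube, $\Theta(X_1(t_1),X_2(t_2),N(t_3))$ is a continuous argument of $F$. So the tight triple $X_1,X_2,-N$ has twist $\nu_q-\nu_p>\pi$. By Lemma~\ref{triple} one of the three polylines has rotation greater than $2\pi$. But $\rot X_1,\rot X_2\le2\pi$ by \eqref{two-sided}, and $\rot N<2\pi$ because $N$ turns at most twice. This contradiction proves part (b).

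Finally, let $K$ and $L$ be simple polygons. Then $M$ is a finite union of convex polygons, and the open connected set $U=\inte K+\inte L$ is dense in $M$. Let $E$ be the unbounded component of $\mathbb C\setminus M$. Its boundary is a finite union of segments, and it is connected because $M$ is. If $E$ approached a point $v\in\partial E$ in two different sectors, then some simple closed curve in $E\cup\{v\}$ would have points of $U$ on both sides, which is impossible. So $\partial E$ is a simple closed polyline, and $\widehat M$ is a simple polygon. The last claim of the theorem now follows from part (a), Lemma~\ref{polygon}, and the equality $\aco\widehat M=\aco M$.\qed

\section{Proof of Theorem~\ref{many}}

Let $(p,e)$ and $(q,f)$ be distinct normals of $K_1+\dots+K_n$, and let $\rho$ be the rotation from the first to the second. Write $p=\sum a_i$ and $q=\sum c_i$ with $a_i,c_i\in K_i$. For a nonempty set $I\subseteq\{1,\ldots,n\}$, the pairs $(\sum_{i\in I}a_i,e)$ and $(\sum_{i\in I}c_i,f)$ are normals of $\sum_{i\in I}K_i$. If they are distinct, let $\rho_I$ be the rotation from the first to the second; otherwise $\rho_I$ is undefined. Put $I_j=\{1,\ldots,n\}\setminus\{j\}$. It is enough to show that $\rho_{I_j}=\rho$ for some $j$.

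Suppose not. Applying Theorem~\ref{inherit} to $K_j$ and $\sum_{i\ne j}K_i$, we see that $\rho_{\{j\}}=\rho$ for every $j$. By the same theorem and induction on $|I|$, we have $\rho_I=\rho$ whenever $\rho_I$ is defined. So all the $\rho_{I_j}$ are undefined. This means that $e=f$ and $\sum_{i\ne j}(a_i-c_i)=0$ for all $j$. Summing over $j$ gives $(n-1)(p-q)=0$, so the two original normals coincide, a contradiction.

For the last claim of the theorem take all $K_i=K$.\qed

\section{Sharpness}
\label{examples}

\begin{exmp}
Let $K$ and $L$ be any simple polygons with $\aco K\le\aco L$. Then equality holds in Theorem~\ref{main}(a) for $K$ and $tL$, for all small $t>0$. So the bound cannot be improved for any pair of values of the angular convexity of polygons.

Indeed, assume $0\in L$, and take an arc of $\partial K$ with rotation $\aco K$ whose ends are inside edges. Near each end, $K+tL$ is a half-plane parallel to the edge, and for small $t$ this piece of its boundary belongs to the outer boundary. The path from the proof of Lemma~\ref{polygon}, with its end edges prolonged, is then a simple $\epsilon$-path of $K+tL$. Hence $\aco(K+tL)\le\aco K$. The opposite inequality is Theorem~\ref{main}(a), since $\aco tL=\aco L$.
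\end{exmp}

\begin{exmp}
The constant $-\pi$ in Theorem~\ref{main}(b) cannot be lowered, as is known from~\cite{choi2002}. For $0<\delta<1$, let $K$ be the rectangle $[-3,3]\times[-2,0]$ with a notch cut out, the notch being the trapezoid with vertices $(\pm1,0)$ and $(\pm(1+\delta),-1)$. Then $\aco K=-\pi-2\arctan\delta$. The rectangle
$$
L=-L=[-1-\delta/4,\,1+\delta/4]\times[-1/8,1/8]
$$
fits into the notch but is wider than its mouth, so $K+L$ has a triangular hole.

The boundary of this hole, oriented with $K+L$ on the left, has arcs of rotation $-2\pi<\aco K$. So the inequality of Theorem~\ref{main}(a) does not extend to the boundaries of holes.
\end{exmp}

\begin{exmp}
\label{ex-three}
The inequality $\aco(A+B+C)\ge\min\{\aco(A+B),\aco(B+C)\}$ is false; that is, for $n=3$ no term can be dropped from the minimum in Theorem~\ref{many}. Put
$$
g(x)=|x-1|-1\ \text{ on } [0,2],\qquad h(x)=\tfrac12\bigl|x-\tfrac32\bigr|-\tfrac34\ \text{ on } [0,3].
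$$
Let $A=C$ be the region between the line $y=-2$ and the graph of $g$, and let $B$ be the region between this line and the graph of $h$. Any sum of these regions has a horizontal bottom and vertical sides. The functions $g$ and $h$ are convex and vanish at the ends of their domains, so the top of the sum is the upper envelope of horizontal shifts of their graphs.

For $A+B$ these shifts are $g(x)$, $g(x-3)$, $h(x)$, $h(x-2)$. From left to right the edges of the envelope have slopes $-\frac12,1,-\frac12,\frac12,-1,\frac12$. Hence
$$
\aco(A+B)=\aco(B+C)=-\frac\pi4-\arctan\frac12>-\frac\pi2 .
$$
For $A+B+C$ the shifts are $g(x-s)$ with $s\in\{0,2,3,5\}$ and $h(x-s)$ with $s\in\{0,2,4\}$. The envelope has slope $-1$ just to the right of $x=3$, and slope $1$ just to the left of $x=4$. Hence $\aco(A+B+C)\le-\pi/2$.
\end{exmp}

\end{document}
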